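# Square-free determinants: the sharp error term and an asymptotic expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostafe and Shparlinski counted the $n\times n$ integer matrices of height at most $H$ with square-free determinant, with error $O(H^{n^2-\gamma_n})$, where $\gamma_n$ is slightly larger than $1/2$. We prove the formula with exponent $1$ for every $n\ge2$ and show that this is best possible. We also find the oscillating lower-order terms, with remainder $o(H^{n^2-n/2})$. If no Dirichlet $L$-function vanishes in $\Re s>\theta$, where $1/2\le\theta<1$, the remainder is $O(H^{n^2-n+n/(4-2\theta)+\varepsilon})$.

## 1. Introduction

Fix $n\ge2$. For an integer $H\ge3$, let $S_n(H)$ be the number of $n\times n$ integer matrices with entries in $[-H,H]$ and square-free determinant. Put
$$N=2H+1,\qquad \mathfrak S_n=\prod_{j=2}^{n+1}\zeta(j)^{-1}.$$

### Previous results

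Ostafe and Shparlinski [OS, Theorem 1.1] give
$$S_n(H)=\mathfrak S_n(2H)^{n^2}+O(H^{n^2-\gamma_n}),\qquad \gamma_n=\frac12+\frac{n-1}{2(n^3+3n^2-n+1)}. \tag{1.1}$$
Here $\gamma_n\le 10/19$ and $\gamma_n\to1/2$. To our knowledge this is the best previous result for every $n$. For $n=2$, Chapman and Mudgal [CM, Theorem 1.1] count the matrices of each fixed positive determinant with error $O(H^{3/2+\varepsilon})$. Summing this error over the determinants saves only $H^{1/2-\varepsilon}$.

### New results

**Theorem 1.** *There are bounded functions $\Psi_1,\dots,\Psi_{n-1}$ of $H$, each a uniform limit of periodic functions, with the following property. Put*
$$\mathfrak M_n(H)=\mathfrak S_nN^{n^2}+\sum_{j=1}^{n-1}\Psi_j(H)N^{n^2-j}.$$
*Then, for every $B>0$,*
$$S_n(H)=\mathfrak M_n(H)+O_{n,B}\big(H^{n^2-n/2}(\log H)^{-B}\big).$$
*The $\Psi_j$ are given by (4.1) and (6.1). In particular,*
$$\Psi_1(H)=n^2\,\mathfrak S_{n-1}\sum_{k\ge1}b(k)\Big(1-2\Big\{\frac N{2k}\Big\}\Big), \tag{1.2}$$
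*where $\{\cdot\}$ is the fractional part and $b$ is the multiplicative function supported on cube-free integers with*
$$b(p)=-\frac{p^{n-1}-1}{p^{n-1}(p^n-1)},\qquad b(p^2)=-\frac{p-1}{p^{n-1}(p^n-1)}.$$

**Corollary 2.** *For every $n\ge2$,*
$$S_n(H)=\mathfrak S_n(2H)^{n^2}+O(H^{n^2-1}).$$
*The error divided by $H^{n^2-1}$ has no limit as $H\to\infty$. So the error term is sharp, and it stays sharp if the main term is replaced by any polynomial in $H$.*

These two results are unconditional. The determinants have size about $H^n$, so the saving $H^{n/2}$ is the usual square-root barrier for square-free numbers. A zero-free half-plane gives a power saving beyond it.

**Theorem 3.** *Let $1/2\le\theta<1$, and suppose that no Dirichlet $L$-function vanishes in $\Re s>\theta$. Then, for every $\varepsilon>0$,*
$$S_n(H)=\mathfrak M_n(H)+O\big(H^{n^2-n+n/(4-2\theta)+\varepsilon}\big).$$

The main theorem of the recent preprint [OAI] includes this hypothesis with $\theta=7/8$, which gives the remainder $O(H^{n^2-5n/9+\varepsilon})$. We have not checked that preprint, and nothing else here depends on it. The generalised Riemann hypothesis gives $O(H^{n^2-2n/3+\varepsilon})$. We do not claim that these remainders are optimal.

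The proofs rest on two new estimates. Let $\mathcal B=[-H,H]^n\cap\mathbb Z^n$, so that $\mathcal B^n$ is our set of matrices. Define
$$\mathcal N(q)=\#\{A\in\mathcal B^n:\det A\ne0,\ q\mid\det A\},\qquad F(\alpha)=\sum_{A\in\mathcal B^n}e(\alpha\det A),$$
where $e(t)=e^{2\pi it}$. Let $\rho(q)$ be the proportion of matrices modulo $q$ with determinant $0$, and let $\tau$ be the divisor function.

**Theorem 4.** *There is $c=c(n)$ such that, for every $q\ge1$,*
$$\mathcal N(q)=\sum_{j=0}^{n-1}C_j(q;H)N^{n^2-j}+O\big(H^{n^2-n}(\tau(q)\log qH)^c\big).$$
*Here $C_0(q;H)=\rho(q)$, each $C_j(q;H)$ has period $q$ in $H$, and $C_j(q;H)\ll(\tau(q)\log2q)^c/q$.*

Since $\rho(q)\ge1/q$, this is an asymptotic formula for every $q\le H^{n-\varepsilon}$. That is essentially the full range, because $\mathcal N(q)=0$ for $q>n!H^n$.

**Theorem 5.** *There is $c=c(n)$ such that, if $(a,q)=1$, $1\le q\le H^{n/2}$ and $|q\alpha-a|\le H^{-n/2}$, then*
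$$F(\alpha)\ll\frac{H^{n^2}(\log H)^c}{(q+H^n|q\alpha-a|)^2}.$$

**Remark.** The terms with $j\ge1$ in Theorem 4 really occur. Take $n=q=2$. The proportion of odd integers in $[-H,H]$ is $t=\frac12\pm\frac1{2N}$, so the proportion of odd determinants is $2t^2(1-t^2)=\frac38\pm\frac1{2N}+O(N^{-2})$. Such terms are missing from Lemmas 4.2 and 4.3 of the arXiv version of [OS]. We do not use those lemmas.

### Method and credit

We write the condition $q\mid\det A$ as a weighted sum of conditions "all rows of $A$ lie in the lattice $\Lambda$". If $\Lambda$ contains the rows of a nonsingular matrix in $\mathcal B^n$, then $\#(\Lambda\cap\mathcal B)$ is at most a constant times its expected size. So only a first moment over lattices is needed.

The use of lattices in square-free sieves goes back to Greaves [Gr], and our averaging is of Minkowski–Hlawka type. For $n=2$ and prime $q$, Theorem 4 is essentially the theorem of Ayyad, Cochrane and Zheng [ACZ]. The first step in the proof of Theorem 5 is the standard counting argument of Davenport and Birch [Bi]. The splitting and contour integration in the proof of Theorem 3 follow Montgomery and Vaughan [MV].

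## 2. Notation and quoted results

Implied constants may depend on $n,B,\theta,\varepsilon$, and $\varepsilon$ may change from line to line. Put $X=H^n$. We write $\mathcal L_q$ for $(\tau(q)\log qH)^c$, where $c=c(n)$ may change from line to line, and $\mathcal L=\mathcal L_1$. For a vector $x$, $|x|$ is the sup norm and $\|x\|$ is the sup-norm distance to the nearest integer vector.

Let $\mathbb T=\mathbb Q/\mathbb Z$. For a vector or matrix $\Xi$ over $\mathbb T$, let $\nu(\Xi)$ be its number of nonzero entries, and put
$$K(\Xi)=\prod_{\text{entries }t\text{ of }\Xi}\ \frac1N\sum_{|x|\le H}e(tx).$$
From $|\sum_{|x|\le H}e(tx)|\le\|t\|^{-1}$ we get
$$\sum_{r\Xi=0,\ \nu(\Xi)=j}|K(\Xi)|\ll\Big(\frac{r\log2r}{N}\Big)^j. \tag{2.1}$$

We use the following known facts. For (F1) and (F2) see [Ca, Chapter VIII] and [TV, §3.5].

**(F1)** Let $L$ be a full lattice in a Euclidean space of dimension at most $n$, and let $\mathcal K$ be a symmetric convex body. If $\mathcal K\cap L$ spans the space, then $\#(\mathcal K\cap L)\ll\operatorname{vol}\mathcal K/\det L$.

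**(F2)** Let $L\subset\mathbb R^n$ be a lattice of rank $k$, with sup-norm successive minima $\lambda_1\le\dots\le\lambda_k$. Then $\prod\lambda_i\asymp\det L$. There is a basis in which the $i$-th coordinate of each $v\in L$ is $O(|v|/\lambda_i)$. If $k=n$, then $\lambda_n(L)\lambda_1(L^*)\ll1$, where $L^*$ is the dual lattice.

**(F3)** (Katznelson [Ka].) For $Y\ge1$, there are $O(Y^{n^2-n}\log2Y)$ singular $n\times n$ integer matrices with entries in $[-Y,Y]$.

**(F4)** (Brent and McKay [BM].) The function $\rho$ is multiplicative, and for every matrix size $n\ge1$,
$$\rho(p)=1-\prod_{j=1}^n(1-p^{-j}),\qquad\rho(p^2)=1-\prod_{j=2}^{n+1}(1-p^{-j}).$$

**(F5)** ([Ha] and [Ma, Chapter II].) In the lattice of subgroups of a finite abelian $p$-group, the Möbius function $\mu(G',G)$ equals $(-1)^ip^{\binom i2}$ if $G/G'\cong(\mathbb Z/p)^i$, and is $0$ otherwise. If $G$ has rank at most $n$ and $k_i$ is the rank of $p^{i-1}G$, then $|\operatorname{Aut}G|\ge2^{-n}p^{\sum k_i^2}$.

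**(F6)** (Davenport and Hua; see [LS, (2.11)].) For every $B>0$, uniformly in real $\alpha$ and $y\ge2$,
$$\sum_{d\le y}\mu(d)e(\alpha d^2)\ll_B y(\log y)^{-B}.$$

Two standard facts about $L$-functions are stated in Section 7.

## 3. Averaging over lattices

For a finite subgroup $G\subset\mathbb T^n$, let
$$\Lambda_G=\{x\in\mathbb Z^n:x\cdot\xi=0\text{ for all }\xi\in G\}.$$
This lattice has index $|G|$, and its dual is the preimage of $G$ in $\mathbb Q^n$. Let $T(G)$ be the number of nonsingular matrices with all rows in $\Lambda_G\cap\mathcal B$. We write $\Xi\in G^n$ if all rows of the $n\times n$ matrix $\Xi$ lie in $G$.

Let $\Gamma$ be a finite abelian group of order $m$ and rank at most $n$, and let $\Gamma[r]$ be its $r$-torsion. Let $\mathcal O(\Gamma)$ be the finite set of subgroups of $\mathbb T^n$ isomorphic to $\Gamma$. The symbols $\mathbb P_\Gamma$ and $\mathbb E_\Gamma$ refer to a uniformly chosen $G\in\mathcal O(\Gamma)$.

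**Lemma 6.** *If $\xi\in\mathbb T^n$ has order $r$, then*
$$\mathbb P_\Gamma(\xi\in G)\ll|\Gamma[r]|\,r^{-n}\le m\,r^{-n},$$
*and the probability is $0$ unless $r\mid m$. The same holds for $\mathbb P_\Gamma(\Xi\in G^n)$ if the matrix $\Xi$ has order $r$.*

*Proof.* The group $\mathrm{SL}_n(\mathbb Z)$ preserves $\mathcal O(\Gamma)$ and acts transitively on the elements of order $r$. So these elements all lie in $G$ with the same probability. There are $r^n\prod_{p\mid r}(1-p^{-n})\gg r^n$ of them, and each $G$ contains at most $|\Gamma[r]|$. For the last claim, the rows of $\Xi$ generate a group of exponent $r$, which contains an element of order $r$. ∎

**Proposition 7.** *Put $t(G)=m^nT(G)/N^{n^2}$. Then*
$$\mathbb E_\Gamma\,t(G)=\sum_{\nu(\Xi)<n}\mathbb P_\Gamma(\Xi\in G^n)K(\Xi)+O(\mathcal L_m\,m/X).$$

*Proof.* Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Lambda_G$. Put
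$$Z(G)=\sum_{\xi\in G}K(\xi)=\frac m{N^n}\#(\Lambda_G\cap\mathcal B),\qquad Z_0(G)=\sum_{\xi\in G,\ \operatorname{ord}\xi\le H}K(\xi).$$

*Step 1: three estimates.* Group the $\xi$ by their order $r\mid m$. Then (2.1) and Lemma 6 give
$$Z_0(G)\ll\mathcal L_m,\qquad \mathbb E_\Gamma|Z-Z_0|\ll\sum_{r\mid m,\ r>H}\frac m{r^n}\Big(\frac{r\log2r}N\Big)^n\ll\frac{\mathcal L_m\,m}X. \tag{3.1}$$
By (F2), $\lambda_n^n\ll\lambda_1(\Lambda_G^*)^{-n}\le1+\sum_{0\ne\xi\in G}\|\xi\|^{-n}$. Hence
$$\mathbb E_\Gamma\,\lambda_n^n\ll1+\sum_{r\mid m}\frac m{r^n}\sum_{a\in\mathbb Z^n,\ 0<|a|\le r}\Big(\frac r{|a|}\Big)^n\ll\mathcal L_m\,m. \tag{3.2}$$

*Step 2: a pointwise bound.* We claim that every $G$ satisfies
$$|t(G)-Z_0(G)^n|\ll\mathcal L_m\big(|Z(G)-Z_0(G)|+\lambda_n^n/X\big). \tag{3.3}$$
If $\lambda_n>H$, then $t(G)=0$ and $\lambda_n^n/X>1$, so (3.3) follows from $Z_0\ll\mathcal L_m$.

Suppose that $\lambda_n\le H$. Then $Z\ll1$ by (F1), and so $Z^n-Z_0^n\ll\mathcal L_m|Z-Z_0|$. The difference $Z^n-t(G)$ is $m^n/N^{n^2}$ times the number of singular matrices with rows in $\Lambda_G\cap\mathcal B$. In the basis from (F2), these become singular integer matrices whose $i$-th column lies in $[-Y_i,Y_i]^n$. Here $Y_i=c_0H/\lambda_i$ for a constant $c_0\ge1$, so that $Y_i\ge Y_n\ge1$.

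When the other columns are fixed, the $i$-th columns that give determinant $0$ form a subgroup $U\subset\mathbb Z^n$. Covering the larger box by cubes of side $Y_n$ and taking differences within each cube gives
$$\#(U\cap[-Y_i,Y_i]^n)\ll(Y_i/Y_n)^n\,\#(U\cap[-Y_n,Y_n]^n).$$
Apply this to each column in turn, and then apply (F3). The number of singular matrices is
$$\ll(Y_1\cdots Y_n)^n\,Y_n^{-n}\log2Y_n\ll(X/m)^n(\lambda_n^n/X)\log H.$$
This proves (3.3). By (3.1)–(3.3),
$$\mathbb E_\Gamma\,t=\mathbb E_\Gamma Z_0^n+O(\mathcal L_m\,m/X).$$

*Step 3: changing the truncation.* The quantity $\mathbb E_\Gamma Z_0^n$ is the sum of $\mathbb P_\Gamma(\Xi\in G^n)K(\Xi)$ over the matrices whose rows all have order at most $H$. Write $r$ for the largest order of a row and $j=\nu(\Xi)$. This sum differs from the one in the proposition only in the terms with
$$r\le H,\ j\ge n\qquad\text{or}\qquad r>H,\ j<n.$$
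In both cases $(r/N)^j\ll(r/N)^n$.

Fix $j$ and the orders of the rows. These orders divide $m$, so there are $O(\tau(m)^n)$ choices. Apply Lemma 6 to a row of order $r$, and (2.1) to each row. Each choice contributes
$$\ll\frac m{r^n}\Big(\frac{r\log2r}N\Big)^j\ll\frac{\mathcal L_m\,m}X.$$
This completes the proof. ∎

## 4. Proof of Theorem 4

Write $\langle\Xi,A\rangle=\sum_{i,j}\Xi_{ij}A_{ij}$ and take the finite Fourier expansion
$$\mathbf 1_{q\mid\det A}=\sum_\Xi\gamma_q(\Xi)\,e(\langle\Xi,A\rangle).$$
Here $\gamma_q(\Xi)=0$ unless $q\Xi=0$, and $\gamma_q(0)=\rho(q)$. Define
$$C_j(q;H)=N^j\sum_{\nu(\Xi)=j}\gamma_q(\Xi)K(\Xi),\qquad M(q)=\sum_{j=0}^{n-1}C_j(q;H)N^{n^2-j}. \tag{4.1}$$
If $t\in\mathbb T$ is nonzero and $qt=0$, then $\sum_{|x|\le H}e(tx)$ has period $q$ in $H$. Hence so does $C_j(q;H)$.

Define a function $w_q$ on finite abelian groups by
$$\sum_{G'\subset G}w_q(G')=\mathbf 1_{q\mid\,|G|},$$
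where the sum is over subgroups. It depends only on the isomorphism class. For $\Gamma$ of rank at most $n$ and exponent $\exp\Gamma$, put
$$\omega_q(\Gamma)=\frac{w_q(\Gamma)\,\#\mathcal O(\Gamma)}{|\Gamma|^n},\qquad\kappa(\Gamma)=\frac{|\Gamma|}{\exp\Gamma}.$$
Sums over $\Gamma$ run over isomorphism classes of rank at most $n$.

**Lemma 8.** *If $\omega_q(\Gamma)\ne0$, then $|\Gamma|$ is a multiple of $q$ and a divisor of $q^n$. Moreover,*
$$\sum_\Gamma|\omega_q(\Gamma)|\,|\Gamma|\,\kappa(\Gamma)\le\tau(q)^{O(1)}.$$

*Proof.* All the quantities factor over the primary components. So we may take $q=p^a$ and sum over $p$-groups. If $a=0$, only the trivial group contributes, and the sum is $1$.

Let $a\ge1$, and let $\Gamma$ have rank $k$. By Möbius inversion,
$$w_q(\Gamma)=\sum_{p\Gamma\subset G'\subset\Gamma,\ |G'|\ge p^a}\mu(G',\Gamma).$$
This vanishes if $|\Gamma|<p^a$. It also vanishes if $|p\Gamma|\ge p^a$, since it is then the complete Möbius sum of a nontrivial group. So only groups with $p^a\le|\Gamma|\le p^{a+k-1}\le p^{an}$ contribute, and there are at most $(a+n)^n$ of them.

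By (F5) and the Gaussian binomial theorem,
$$|w_q(\Gamma)|\le\sum_{i=0}^k\binom ki_{\!p}p^{\binom i2}=\prod_{i=0}^{k-1}(1+p^i)\le2^np^{\binom k2}.$$
There are $|\Gamma|^n$ homomorphisms $\Gamma\to\mathbb T^n$, so $\#\mathcal O(\Gamma)\le|\Gamma|^n/|\operatorname{Aut}\Gamma|$.

Let $k=k_1\ge k_2\ge\cdots$ be the nonzero ranks in (F5). Then $|\Gamma|=p^{\sum k_i}$ and $\kappa(\Gamma)=p^{\sum(k_i-1)}$. Therefore
$$|\omega_q(\Gamma)|\,|\Gamma|\,\kappa(\Gamma)\le4^n\,p^{\binom k2-\sum(k_i-1)^2}\le4^n,$$
because $\binom k2\le(k-1)^2$ for every integer $k\ge1$. The local sum is thus at most $4^n(a+n)^n\le(a+1)^{O(1)}$. ∎

For nonsingular $A$, the group $G_A=\{\xi\in\mathbb T^n:A\xi=0\}$ has order $|\det A|$. The rows of $A$ lie in $\Lambda_G$ exactly when $G\subset G_A$. Hence
$$\mathbf 1_{q\mid\det A}=\sum_{G\subset\mathbb T^n}w_q(G)\,\mathbf 1[\text{the rows of }A\text{ lie in }\Lambda_G]. \tag{4.2}$$
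The sum is finite, so both sides are periodic in $A$. Every residue class contains a nonsingular matrix, so (4.2) holds for all $A$.

The indicator on the right equals $|G|^{-n}\sum_{\Xi\in G^n}e(\langle\Xi,A\rangle)$. Comparing Fourier coefficients gives
$$\gamma_q(\Xi)=\sum_\Gamma\omega_q(\Gamma)\,\mathbb P_\Gamma(\Xi\in G^n). \tag{4.3}$$
Splitting off a cyclic factor of order $\exp\Gamma$ shows that $|\Gamma[r]|\le r\kappa(\Gamma)$. Since $|\Gamma|\ge q$, Lemmas 6 and 8 give
$$\gamma_q(\Xi)\ll\tau(q)^{O(1)}q^{-1}r^{1-n}\qquad(r=\operatorname{ord}\Xi). \tag{4.4}$$
Together with (2.1), this proves the stated bound on $C_j(q;H)$ for $j\le n-1$.

Finally, sum (4.2) over the nonsingular $A\in\mathcal B^n$. By Proposition 7, (4.3) and Lemma 8,
$$\mathcal N(q)=N^{n^2}\sum_\Gamma\omega_q(\Gamma)\,\mathbb E_\Gamma t(G)=M(q)+O(\mathcal L_qH^{n^2-n}).$$
Here we used that $|\Gamma|$ divides $q^n$ to replace $\mathcal L_{|\Gamma|}$ by $\mathcal L_q$. ∎

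## 5. Proof of Theorem 5

**Lemma 9.** *A lattice $L\subset\mathbb Z^n$ of rank $k\ge1$ has $O\big(\mathcal L\,(H^k/\det L)^{k-1}\big)$ ordered bases contained in $\mathcal B$.*

*Proof.* We may assume that one such basis exists, so that $\lambda_k(L)\le H$. Use the coordinates of (F2), in reverse order. It then suffices to count integer $k\times k$ matrices of determinant $\pm1$ whose columns $v_i$ have Euclidean length at most $Y_i$, where
$$1\le Y_1\le\dots\le Y_k\ll H,\qquad\prod Y_i\asymp H^k/\det L.$$

Let $V_i$ be the span of $v_1,\dots,v_i$, and let $\delta_i=\operatorname{dist}(v_i,V_{i-1})$. Then $\prod\delta_i=1$. Each $\delta_i^2$ is a ratio of Gram determinants, which are positive integers of size at most $H^{O(1)}$. So, at the cost of a factor $\mathcal L$, we may fix powers of two $t_i$ with $t_i/2<\delta_i\le t_i$. Then $\prod t_i\ll1$.

Fix $v_1,\dots,v_{i-1}$. The vector $v_i$ lies in the symmetric convex body
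$$\mathcal K=\{v:|v|_2\le Y_i,\ \operatorname{dist}(v,V_{i-1})\le t_i\}.$$
Let $V$ be the span of $\mathcal K\cap\mathbb Z^k$. It contains $V_{i-1}$, and does so strictly if there is any admissible $v_i$. Then $\operatorname{vol}_V(\mathcal K\cap V)\ll Y_i^{\dim V-1}t_i$, while $\det(V\cap\mathbb Z^k)\ge1$. By (F1) there are $O(Y_i^{k-1}t_i)$ choices of $v_i$. Multiplying over $i$ proves the lemma. ∎

In the plane, (F1) gives the following dichotomy for real $\gamma$ and $U,\delta>0$.

**(D)** *The integer points $(x,y)$ with $|x|\le U$ and $|\gamma x-y|\le\delta$ either number $O(U\delta)$, or are all multiples of one primitive point.*

We now prove Theorem 5. Put $R=q+X|q\alpha-a|$, so that $R\le2X^{1/2}$.

*Step 1: reduction to counting.* Let $A'$ consist of the first $n-1$ rows of $A$, and let $c(A')$ be the vector of cofactors of the last row. Summing over the last row gives
$$|F(\alpha)|\le\sum_{A'\in\mathcal B^{n-1}}\prod_{i=1}^n\min\big(N,\|\alpha c_i(A')\|^{-1}\big).$$
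Fix all rows of $A'$ except the first row $y$. Then $c$ is linear in $y$. Divide $(\mathbb R/\mathbb Z)^n$ into $N^n$ cubes of side $1/N$, and divide $\mathcal B$ into $2^n$ orthants.

If two vectors $y$ lie in the same orthant and have $\alpha c$ in the same cube, then their difference lies in $\mathcal B$ and has $\|\alpha c\|\le1/N$. The suprema of the product over the cubes add up to $O((N\log N)^n)$. Hence
$$F(\alpha)\ll\mathcal LX\,\mathcal V,\qquad\mathcal V=\#\{A'\in\mathcal B^{n-1}:\|\alpha c(A')\|\le1/N\}.$$
We must show that $\mathcal V\ll\mathcal LH^{n^2-n}/R^2$. Any contribution $O(\mathcal LH^{n^2-2n})$ is acceptable, since $R^2\le4X$.

*Step 2: multiplicities of the cofactor vector.* If $c(A')=0$, every last row gives a singular matrix. By (F3) there are $O(\mathcal LH^{n^2-2n})$ such $A'$.

Otherwise write $c(A')=gu$, with $g\ge1$ and $u$ primitive. At the cost of a factor $\mathcal L$, we may assume that $U/2<|u|\le U$ for a fixed $U$ with $1\le U\ll H^{n-1}$. Then
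$$g\le P:=2(n-1)!\,H^{n-1}/U.$$
The lattice $u^\perp\cap\mathbb Z^n$ has determinant $|u|_2$, so the rows of $A'$ form a basis of a sublattice of index $g$ in it. By Hermite normal form, the number of such sublattices is
$$\sum_{d_1\cdots d_{n-1}=g}\ \prod_i d_i^{\,i-1}\ll g^{n-2}\log2g.$$
By Lemma 9, each pair $(g,u)$ therefore comes from $O(\mathcal LP^{n-2})$ matrices $A'$.

*Step 3: counting the pairs.* For each $g$, apply (D) with $\gamma=g\alpha$ and $\delta=1/N$.

In the first case of (D) there are $O((U/H)^n)$ vectors $u$. These $g$ contribute $\ll\mathcal LP^{n-1}(U/H)^n\ll\mathcal LH^{n^2-2n}$.

In the second case, suppose that an admissible $u$ exists. Choose integers $y_i$ with $|g\alpha u_i-y_i|\le1/N$. All the points $(u_i,y_i)$ are multiples of one primitive point. Its first coordinate is $\pm1$, because $u$ is primitive. Taking $i$ with $|u_i|>U/2$ gives $\|g\alpha\|\le1/(UH)$. So these $g$ contribute
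$$\ll\mathcal LP^{n-2}U^nJ\ll\mathcal LH^{n^2-n}J/P^2,\qquad J=\#\{1\le g\le P:\|g\alpha\|\le1/(UH)\}.$$

It remains to show that $J\ll P^2/R^2$. We may assume that $J\ge1$. Note that $1/(UH)\asymp P/X$, and apply (D) to the points $(g,y)$ with $|g|\le P$ and $|g\alpha-y|\le1/(UH)$.

In the first case, $J\ll P^2/X\ll P^2/R^2$. In the second case the points are multiples of a primitive point $(g_0,y_0)$ with $g_0\ge1$. Then $J\ll P/R_0$, where $R_0=g_0+X|g_0\alpha-y_0|$. So $J\le J^2\ll P^2/R_0^2$.

If $(g_0,y_0)=(q,a)$, then $R_0=R$. Otherwise
$$1\le|g_0a-qy_0|\le q|g_0\alpha-y_0|+g_0|q\alpha-a|\le X^{-1/2}R_0,$$
so $R_0\ge X^{1/2}\ge R/2$. This proves Theorem 5. ∎

From now on we use the Farey dissection of order $\lfloor X^{1/2}\rfloor$. Its arc about $a/q$, written as $\alpha=a/q+\beta$, contains the interval $|\beta|\le1/(2qX^{1/2})$ and lies in the interval $|\beta|\le1/(qX^{1/2})$. On the larger interval, Theorem 5 reads
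$$F(a/q+\beta)\ll\mathcal LH^{n^2}q^{-2}(1+X|\beta|)^{-2}. \tag{5.1}$$
Integrating and summing over the arcs gives
$$\int_0^1|F(\alpha)|\,d\alpha\ll\mathcal LH^{n^2-n}. \tag{5.2}$$

## 6. Proofs of Theorem 1 and Corollary 2

For $0\le j\le n-1$, define
$$\Psi_j(H)=\sum_{d\ge1}\mu(d)\,C_j(d^2;H). \tag{6.1}$$
The terms are periodic in $H$ and are $O(d^{-2+\varepsilon})$ uniformly in $H$. So $\Psi_j$ is bounded and is a uniform limit of periodic functions. By (F4), $\Psi_0=\mathfrak S_n$. Thus
$$\mathfrak M_n(H)=\sum_d\mu(d)M(d^2),\qquad S_n(H)=\sum_d\mu(d)\mathcal N(d^2).$$

Let $1\le D\le X$. Apply Theorem 4 for $d\le D$, and use $\sum_{d\le D}\tau(d^2)^c\ll D\mathcal L$. This gives
$$S_n(H)-\mathfrak M_n(H)=\Sigma_1-\Sigma_2+O(\mathcal LDH^{n^2-n}), \tag{6.2}$$
where
$$\Sigma_1=\sum_{d>D}\mu(d)\mathcal N(d^2),\qquad\Sigma_2=\sum_{d>D}\mu(d)M(d^2).$$

### The remainder

Take $D=X^{1/2}(\log H)^{-B}$, with $H$ large. Since $|\det A|\le n!X$,
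$$\Sigma_1=\int_0^1F(\alpha)\sum_{0<|m|\le n!X/D^2}\ \sum_{D<d\le\sqrt{n!X/|m|}}\mu(d)e(-\alpha md^2)\,d\alpha.$$
There are $O((\log H)^{2B})$ values of $m$. By (F6), each inner sum is $O(X^{1/2}(\log H)^{-3B})$. So (5.2) gives
$$\Sigma_1\ll\mathcal LH^{n^2-n/2}(\log H)^{-B}.$$

The terms of $\Sigma_2$ with $j\ge1$ contribute $O(H^{n^2-1}D^{-1+\varepsilon})$, which is smaller.

For $j=0$, write the multiplicative function $\mu(d)d^2\rho(d^2)$ as a Dirichlet convolution $\mu*v$. By (F4), $v(p^i)=1-p^2\rho(p^2)\ll1/p$ for all $i\ge1$. Hence $\sum|v(k)|k^{-1/2}<\infty$. The case $\alpha=0$ of (F6) now gives
$$\sum_{d\le y}\mu(d)d^2\rho(d^2)\ll y(\log y)^{-2B}.$$
By partial summation,
$$N^{n^2}\sum_{d>D}\mu(d)\rho(d^2)\ll H^{n^2}D^{-1}(\log H)^{-2B}=H^{n^2-n/2}(\log H)^{-B}.$$

So (6.2) is $O(\mathcal LH^{n^2-n/2}(\log H)^{-B})$. The power of $\log H$ in $\mathcal L$ does not depend on $B$, and $B$ is arbitrary. This proves the expansion in Theorem 1.

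### The formula for $\Psi_1$

Let $\rho(q;x)$ be the probability that $q\mid\det A$ when $A_{11}=x$ and the other entries are uniform modulo $q$. The $n^2$ positions play symmetric roles, so (4.1) gives
$$C_1(q;H)=n^2\sum_{|x|\le H}\big(\rho(q;x)-\rho(q)\big).$$

We compute $1-\rho(p^2;x)$ by conditioning on the first row. Column operations and (F4) in size $n-1$ show that the probability of $p^2\nmid\det A$ is:

- $\pi_p=\prod_{j=2}^n(1-p^{-j})$, if the row is nonzero modulo $p$;
- $\pi_p'=\prod_{j=1}^{n-1}(1-p^{-j})$, if it is zero modulo $p$ but not modulo $p^2$;
- $0$, if it is zero modulo $p^2$.

The row is zero modulo $p$ with probability $p^{1-n}\mathbf 1_{p\mid x}$, and zero modulo $p^2$ with probability $p^{2-2n}\mathbf 1_{p^2\mid x}$. Therefore
$$\begin{aligned}1-\rho(p^2;x)&=\pi_p-(\pi_p-\pi_p')p^{1-n}\mathbf 1_{p\mid x}-\pi_p'\,p^{2-2n}\mathbf 1_{p^2\mid x}\\&=\pi_p\big(1+b(p)\mathbf 1_{p\mid x}+b(p^2)\mathbf 1_{p^2\mid x}\big).\end{aligned}$$
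Both $b(p)$ and $b(p^2)$ are $O(p^{-2})$, so the sums and products below converge absolutely. Since $\rho(q;x)$ is multiplicative in $q$,
$$\Psi_1(H)=n^2\sum_{|x|\le H}\Big(\mathfrak S_{n-1}\sum_{k\mid x}b(k)-\mathfrak S_n\Big). \tag{6.3}$$

A direct calculation gives $1+b(p)/p+b(p^2)/p^2=1-p^{-n-1}$. Hence $\mathfrak S_n=\mathfrak S_{n-1}\sum_kb(k)/k$. The number of multiples of $k$ in $[-H,H]$ is $N/k+1-2\{N/(2k)\}$. Substituting these two facts into (6.3) gives (1.2). ∎

### Proof of Corollary 2

Since $n/2\ge1$, Theorem 1 gives
$$S_n(H)=\mathfrak S_n(2H)^{n^2}+\big(n^2\mathfrak S_n+\Psi_1(H)+o(1)\big)(2H)^{n^2-1}.$$
The function $\Psi_1$ is bounded, which proves the upper bound. By (6.3), as $p\to\infty$ through the primes,
$$\Psi_1(p)-\Psi_1(p-1)=2n^2\big(\mathfrak S_{n-1}(1+b(p))-\mathfrak S_n\big)\longrightarrow2n^2(\mathfrak S_{n-1}-\mathfrak S_n)>0.$$
So $\Psi_1$ has no limit. ∎

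## 7. Proof of Theorem 3

Assume that no Dirichlet $L$-function vanishes in $\Re s>\theta$. We use two standard facts.

First, Littlewood's argument (see [Ti, §§14.2 and 14.25]) gives $1/L(s,\psi)\ll(q(2+|s|))^\varepsilon$ for $\Re s\ge\theta+\varepsilon$, uniformly over characters $\psi$ modulo $q$. Perron's formula then gives
$$\sum_{d\le y}\mu(d)\psi(d)d^{-it}\ll y^{\theta+\varepsilon}(q(2+|t|))^\varepsilon.$$
By partial summation, $\mathcal D(z,\psi,y)=\sum_{d>y}\mu(d)\psi(d)d^{-z}$ is holomorphic in $\Re z>\theta$, and for $0<\varepsilon<1-\theta$,
$$\mathcal D(z,\psi,y)\ll y^{\theta-1+\varepsilon}(q(2+|z|))^\varepsilon\qquad(y>0,\ 1\le\Re z\le4). \tag{7.1}$$

Second, the fourth moment estimate [Mo, Theorem 10.1] and Cauchy's inequality give, unconditionally,
$$\sum_{\chi\bmod q}\int_{-U}^U|L(\tfrac12+it,\chi)|^2\,dt\ll(qU)^{1+\varepsilon}\qquad(U\ge1). \tag{7.2}$$

We use (6.2) with $D=X^{1/(4-2\theta)}$. Then $X^{1/2}D^{\theta-1}=D\ge X^{1/3}$. It suffices to prove
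$$\Sigma_1-\Sigma_2\ll DH^{n^2-n+\varepsilon}. \tag{7.3}$$

Put $f(0)=0$ and $f(h)=\sum_{d>D,\ d^2\mid h}\mu(d)$ for $h\ne0$. Fix an even, smooth, compactly supported function $W$ that equals $1$ on $[-n!,n!]$. Let $\widehat W(u)=\int W(x)e(ux)\,dx$. Then
$$\Sigma_1=\int_0^1F(\alpha)E(\alpha)\,d\alpha,\qquad E(\alpha)=\sum_hf(h)W(h/X)e(\alpha h). \tag{7.4}$$

Define
$$\eta(q)=\sum_{d>D,\ q\mid d^2}\frac{\mu(d)}{d^2}.$$
This vanishes unless $q$ is cube-free, and it is $O(\prod_{p\mid q}p^{-2})$. Hence, uniformly in $D$,
$$\sum_q|\eta(q)|\,q^{1/2-\varepsilon}\ll1. \tag{7.5}$$
Below, $\sum_a^*$ runs over the reduced residues modulo $q$.

**Lemma 10.** *Let $q\le X^{1/2}$, $|\beta|\le1$ and $T=1+X|\beta|$. Then*
$$\sum_a{}^{\!*}\,\big|E(a/q+\beta)-\eta(q)X\widehat W(X\beta)\big|\ll qT\,DX^\varepsilon.$$

*Proof.* For $\Re s>1$ put
$$\mathcal Z(s,a)=\sum_{h\ge1}\frac{f(h)e(ah/q)}{h^s}=\sum_{d>D}\frac{\mu(d)}{d^{2s}}\sum_{m\ge1}\frac{e(amd^2/q)}{m^s}.$$
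The inner series is $\zeta(s)$ if $q\mid d^2$, and extends to an entire function otherwise. So $\mathcal Z$ has at most a simple pole at $s=1$, with residue $\eta(q)$.

Write $d=d_1d_2$ and $m=m_1m_2$, where every prime factor of $d_1m_1$ divides $q$ and $(d_2m_2,q)=1$. Write $m_1d_1^2/q=k/q'$ in lowest terms. Expanding $e(akm_2d_2^2/q')$ in characters gives
$$\mathcal Z(s,a)=\sum_{d_1,m_1}\frac{\mu(d_1)}{(m_1d_1^2)^s}\cdot\frac1{\varphi(q')}\sum_{\chi\bmod q'}\mathfrak g(\bar\chi)\chi(ak)\,L(s,\chi_q)\,\mathcal D(2s,\chi_q^2,D/d_1).$$
Here $\chi_q$ is the character modulo $q$ induced by $\chi$, and the Gauss sum satisfies $|\mathfrak g(\bar\chi)|^2\le q'$. This formula continues $\mathcal Z$ to a neighbourhood of $\Re s\ge1/2$, with polynomial growth and no other pole.

Fix $d_1$ and $m_1$, and let $s=\frac12+it$. By orthogonality, the mean square over $a$ of the second factor (including $1/\varphi(q')$) is at most
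$$\frac{q'}{\varphi(q')^2}\sum_{\chi\bmod q'}|L(s,\chi_q)|^2\,|\mathcal D(2s,\chi_q^2,D/d_1)|^2.$$
We have $|L(s,\chi_q)|\ll q^\varepsilon|L(s,\chi)|$ and $\sum_{d_1,m_1}\mu^2(d_1)m_1^{-1/2}\ll q^\varepsilon$. So Cauchy's inequality, (7.1) and (7.2) give
$$\sum_a{}^{\!*}\int_{-U}^U|\mathcal Z(\tfrac12+it,a)|\,dt\ll(qU)^{1+\varepsilon}D^{\theta-1+\varepsilon}\qquad(U\ge1). \tag{7.6}$$

Put $\widetilde W_\pm(s)=\int_0^\infty W(x)e(\pm X\beta x)x^{s-1}dx$. Integration by parts gives $\widetilde W_\pm(s)\ll_j\min(1,(T/|s|)^j)$ for $1/2\le\Re s\le2$ and every $j\ge1$. By Mellin inversion,
$$E(a/q+\beta)=\sum_\pm\frac1{2\pi i}\int_{\Re s=2}\mathcal Z(s,\pm a)\,\widetilde W_\pm(s)X^s\,ds.$$
Move the line of integration to $\Re s=1/2$. The two residues add up to $\eta(q)X\widehat W(X\beta)$. For the remaining integrals use (7.6) with $U=T,2T,4T,\dots$. Their absolute values, summed over $a$, are $O(qTX^{1/2+\varepsilon}D^{\theta-1})=O(qTDX^\varepsilon)$. ∎

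### Evaluation of $\Sigma_1$

On each Farey arc in (7.4), replace $E(a/q+\beta)$ by $\eta(q)X\widehat W(X\beta)$. By (5.1) and Lemma 10, the total error is
$$\ll DH^{n^2+\varepsilon}\sum_{q\le X^{1/2}}\frac1q\int_{-1}^1\frac{d\beta}{1+X|\beta|}\ll DH^{n^2-n+\varepsilon}.$$

Let $Q=X^{4/9}$, so that $Q^{-3/2}=X^{-2/3}\le D/X$. By (5.1) and (7.5), the arcs with $q>Q$ now contribute
$$\ll H^{n^2+\varepsilon}\sum_{q>Q}|\eta(q)|/q\ll H^{n^2+\varepsilon}Q^{-3/2}\le DH^{n^2-n+\varepsilon}.$$

For $q\le Q$, every real $\beta$ outside the arc has $X|\beta|\ge X^{1/18}/2$. Since $\widehat W$ decays rapidly, we may extend these integrals to $\mathbb R$ with total error $O(1)$. By Fourier inversion,
$$\int_{\mathbb R}F(a/q+\beta)X\widehat W(X\beta)\,d\beta=\sum_{A\in\mathcal B^n}e(a\det A/q)\,W(\det A/X)=F(a/q).$$

Let $c_q(h)=\sum_a^*e(ah/q)=\sum_{k\mid(q,h)}k\mu(q/k)$ be the Ramanujan sum, and put
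$$M^*(q)=\sum_{k\mid q}k\mu(q/k)M(k).$$
By Theorem 4 and (F3), for $q\le Q$,
$$\sum_a{}^{\!*}F(a/q)=\sum_{A\in\mathcal B^n}c_q(\det A)=M^*(q)+O(qH^{n^2-n+\varepsilon}).$$
By (7.5), $\sum_{q\le Q}q|\eta(q)|\ll Q^{1/2+\varepsilon}\ll D$. We conclude that
$$\Sigma_1=\sum_{q\le Q}\eta(q)M^*(q)+O(DH^{n^2-n+\varepsilon}). \tag{7.7}$$

### Comparison with $\Sigma_2$

Möbius inversion gives $d^2M(d^2)=\sum_{q\mid d^2}M^*(q)$. The bound on $C_j$ gives $M^*(q)\ll q^\varepsilon N^{n^2}$. So we may rearrange to get
$$\Sigma_2=\sum_{q\ge1}\eta(q)M^*(q). \tag{7.8}$$

It remains to bound the terms with $q>Q$, and we may assume that $q$ is cube-free. By (4.1),
$$M^*(q)=N^{n^2}\sum_{\nu(\Xi)<n}\gamma_q^*(\Xi)K(\Xi),$$
where $\gamma_q^*=\sum_{k\mid q}k\mu(q/k)\gamma_k$ gives the Fourier coefficients of $c_q(\det A)$.

Let $\Xi$ have order $r\mid q$ and $\nu(\Xi)<n$. We bound $\gamma_q^*(\Xi)$ in two ways.

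First, (4.4) gives $\gamma_q^*(\Xi)\ll q^\varepsilon r^{1-n}$.

Second, $\Xi$ has a zero row. The average of $e(a\det A/q)$ over the corresponding row of $A$ modulo $q$ is $0$ or $1$. So the average of $c_q(\det A)$ over that row is nonnegative, and therefore $|\gamma_q^*(\Xi)|\le\gamma_q^*(0)$. The function $\gamma_q^*(0)$ is multiplicative in $q$. By (F4), both $p\rho(p)$ and $p^2\rho(p^2)$ equal $1+p^{-1}+O(p^{-2})$. Hence
$$\gamma_p^*(0)=p\rho(p)-1\ll p^{-1},\qquad\gamma_{p^2}^*(0)=p^2\rho(p^2)-p\rho(p)\ll p^{-2},$$
and so $\gamma_q^*(\Xi)\ll q^{-1+\varepsilon}$.

Combining the two bounds with (2.1) gives
$$M^*(q)\ll N^{n^2}q^\varepsilon\sum_{r\mid q}\min(q^{-1},r^{1-n})\big(1+(r/N)^{n-1}\big)\ll N^{n^2}q^\varepsilon(q^{-1}+N^{1-n}).$$
Since $N^{1-n}\le X^{-1/2}\le Q^{-1}$, it follows from (7.5) that
$$\sum_{q>Q}|\eta(q)M^*(q)|\ll H^{n^2+\varepsilon}Q^{-3/2}\le DH^{n^2-n+\varepsilon}.$$
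With (7.7) and (7.8), this proves (7.3), and hence Theorem 3. ∎
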